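\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}

\title{Zeros of random sparse polynomials by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bayraktar's theorem on the expected distribution of common zeros of random Laurent polynomials with exponents in dilates of integral polytopes, in every codimension and under the original hypothesis. No $\bar\partial$-equation is solved. The Bergman kernel asymptotics come from the sub-mean value inequality, a count of lattice points and the translations of the torus. We also treat unbounded sets and, under an integrated small-ball condition, almost sure convergence.
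\end{abstract}

\maketitle

\section{Introduction}

By the Bernstein--Kouchnirenko theorem, $m$ generic Laurent polynomials with Newton polytopes $NP_1,\dots,NP_m$ have $N^m\MV(P_1,\dots,P_m)$ common zeros in the torus $G:=(\C^*)^m$, where $\MV$ is the mixed volume. Bayraktar \cite{B} found where these zeros lie when the polynomials are random and $N$ is large. Their expected distribution approaches the mixed Monge--Amp\`ere measure of certain weighted extremal functions, and the same holds in every codimension.

The analytic core of this result is the existence of polynomials that are nearly as large as the extremal function at a prescribed point. These are usually constructed by $L^2$ methods for $\bar\partial$. We obtain them by counting. There are so many monomials that, in any given ball, some polynomial must be large somewhere. Since $G$ is a group, that polynomial can be translated to the prescribed point. The probabilistic part then reduces to Fubini's theorem.

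\subsection{Statement of results}
In this paper a \emph{polytope} $P\subset\R^m$ always has non-empty interior $P^\circ$. It is \emph{integral} if its vertices lie in $\Z^m$. Let $\Poly(NP)$ be the span of the monomials $z^J$ with $J\in NP\cap\Z^m$, and let $d_N$ be its dimension. Put
$$H_P(z):=\max_{p\in P}\sum_jp_j\log|z_j|.$$
Let $\LL_P$ be the class of plurisubharmonic (psh) functions $\phi$ on $G$ such that $\phi-H_P$ is bounded above, and $\LL_{P,+}$ the subclass for which it is bounded. For a non-pluripolar compact set $K\subset G$ and a continuous weight $q$, define
$$V_{P,K,q}:=\sup\{\phi\in\LL_P:\ \phi\le q\text{ on }K\}.$$
The pair $(K,q)$ is \emph{regular} if this function is finite and continuous. A finite measure $\tau$ on $K$ is \emph{Bernstein--Markov} if there are constants $M_N=e^{o(N)}$ such that
\begin{equation}\label{BM}
\sup_K|f|e^{-Nq}\le M_N\|f\|\quad\text{for }f\in\Poly(NP),\qquad\text{where }\|f\|^2:=\int_K|f|^2e^{-2Nq}\,d\tau.
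\end{equation}

\subsection*{Random polynomials}
Choose an orthonormal basis $F_1,\dots,F_{d_N}$ for this norm. A random polynomial is $f_N=\sum a_jF_j$, where $a\in\C^{d_N}$ has law $\sigma_N$. We write $\la a,u\ra=\sum a_ju_j$, and $u$ always ranges over the unit vectors of $\C^{d_N}$. We consider independent random polynomials $f_N^i\in\Poly(NP_i)$, each with its own basis and law. Hypotheses are imposed for each $i$.

As in \cite{B}, the current of common zeros is the product $\bigwedge_i dd^c\log|f^i|$, with $dd^c=\frac i\pi\partial\bar\partial$. That is, starting from the constant $1$,
\begin{equation}\label{PL}
[Z_{f^1,\dots,f^k}]=dd^c\big(\log|f^k|\,[Z_{f^1,\dots,f^{k-1}}]\big),
\end{equation}
provided $f^k$ vanishes identically on no component of $Z_{f^1,\dots,f^{k-1}}$. By the Poincar\'e--Lelong formula \cite[Ch.~III]{D}, this is integration over the common zero set, counted with multiplicity. The main result is \cite[Theorem 1.1]{B}.

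\begin{thm}\label{main}
Let $P_1,\dots,P_m$ be integral polytopes, let $(K,q)$ be regular and $\tau$ Bernstein--Markov for each of them, and put $V_i:=V_{P_i,K,q}$. Suppose that
\begin{equation}\tag{A1}
\sup_u\Big|\int\log|\la a,u\ra|\,d\sigma_N(a)\Big|=o(N).
\end{equation}
Then for $1\le k\le m$,
$$N^{-k}\,\E[Z_{f_N^1,\dots,f_N^k}]\longrightarrow dd^cV_1\wedge\dots\wedge dd^cV_k\quad\text{weakly on }G.$$
The measure $\mu:=dd^cV_1\wedge\dots\wedge dd^cV_m$ has mass $\MV(P_1,\dots,P_m)$. For every Borel set $U\subset G$ with $\mu(\partial U)=0$, relatively compact or not, the expected number of common zeros of $f_N^1,\dots,f_N^m$ in $U$ is $(\mu(U)+o(1))N^m$.
\end{thm}

In \cite{B} the last assertion is made for smoothly bounded domains, without the condition $\mu(\partial U)=0$. Example \ref{kac} shows that the condition cannot be dropped.

We add two complements, which are not needed for Theorem \ref{main}. The first involves the following conditions, each required for every $t>0$:
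\begin{gather}
\sum_N\sigma_N\{\log\|a\|>Nt\}<\infty,\tag{A2}\\
\sum_N\sup_u\sigma_N\{\log|\la a,u\ra|<-Nt\}<\infty,\tag{A3}\\
\sum_N\sup_u\int_t^\infty\sigma_N\{\log|\la a,u\ra|<-Ns\}\,ds<\infty.\tag{A3$'$}
\end{gather}

\begin{thm}\label{sa}
In the setting of Theorem \ref{main}, replace {\rm(A1)} by {\rm(A2)} and {\rm(A3$'$)}, and let the $m$ sequences $(f_N^i)_N$ be independent. Then almost surely
$$N^{-k}[Z_{f_N^1,\dots,f_N^k}]\longrightarrow dd^cV_1\wedge\dots\wedge dd^cV_k\quad\text{weakly on }G.$$
For $k=1$, conditions {\rm(A2)} and {\rm(A3)} suffice.
\end{thm}

For $k\ge2$ this assumes more than \cite[Theorem 1.2]{B}, which is stated with (A3) for polytopes in $\R^m_{\ge0}$. We do not prove that statement. Under (A2) and (A3) alone, the zero set can have the wrong dimension infinitely often (Example \ref{factor}). Condition (A3$'$) holds for both classes of laws treated in \cite{B}.

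\begin{thm}\label{unb}
Theorems \ref{main} and \ref{sa} remain true for closed unbounded sets $K\subset G$, and for weights $q_i$ depending on $i$, provided that $q_i-H_{P_i}$ is bounded below on $K$. Regularity and \eqref{BM} are assumed as before.
\end{thm}

This covers the weakly admissible weights of \cite[\S5]{B}.

\subsection{Comparison with earlier work}
Gaussian ensembles were studied by Shiffman and Zelditch \cite{SZ} for polytopes and the Fubini--Study weight, and by Bloom and Shiffman \cite{BS} for compact sets and the standard simplex. The proof in \cite{B} rests on a Siciak--Zaharyuta theorem. It is obtained from H\"ormander's estimates with a singular weight, a Liouville theorem, and a further argument for uniform convergence. The later proofs of such theorems in \cite{BHLP,MSS} also use H\"ormander's estimates. All of this is replaced here by the proof of Theorem \ref{peak}.

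The closest work is Berman's \cite{Be1,Be2}. Step 1 of that proof is his local Morse inequality, and Step 2 adapts his comparison of this inequality with the dimension of the space. This comparison gives convergence of the Bergman function in $L^1$. For the uniform lower bound on its logarithm, \cite{Be2} turns to the Ohsawa--Takegoshi theorem. Our observation is that on $G$ a translation suffices. Translating competitors is itself a familiar device in the regularity theory of envelopes.

That the expected zero current is a product of $(1,1)$-currents is known \cite{SZ,B}. We express the product through the potentials $\E\log|f_N|$, which (A1) controls uniformly. Bertini's theorem, restriction to zero loci, and the error currents and mass estimates of \cite{B} then become unnecessary. The mass formula of Lemma \ref{mass} is also known \cite{PR,B}. We prove it by the rescaling that defines canonical metrics on toric varieties \cite{M}, in place of a comparison theorem. For almost sure convergence under moment conditions see \cite{BCM,Gu}. Like those papers, Section \ref{ae} handles one polynomial at a time.

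\section{Preliminaries}

\subsection{Polytopes and logarithmic coordinates}
We write $z=e^\zeta$ with $\zeta=x+i\theta$, and so identify $G$ with the additive group $\C^m/2\pi i\Z^m$. Its Haar measure is $d\lambda=dx\,d\theta$. Then $H_P=\max_{p\in P}\la p,x\ra$ is Lipschitz and positively homogeneous in $x$. A translation multiplies each monomial by a constant, so it preserves $\Poly(NP)$. Riemann sums give
\begin{equation}\label{count}
\dim\Poly(NP)=(\Vol(P)+o(1))N^m.
\end{equation}
The mixed volume $\MV(P_1,\dots,P_m)$ is the coefficient of $n_1\cdots n_m$ in the polynomial $\Vol(\sum n_iP_i)$.

Summing over the vertices $v$ of $P$, put $\psi_P:=\frac12\log\sum_ve^{2\la v,x\ra}$. Its real Hessian is twice the covariance matrix of a law charging every vertex, hence is positive definite. So $\psi_P$ is a smooth strictly psh element of $\LL_{P,+}$, and $\nabla\psi_P$ is injective. The image of $\nabla\psi_P$ lies in $P$. It contains $P^\circ$, because $\psi_P-\la p,x\ra$ attains a minimum when $p\in P^\circ$.

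\subsection{Pluripotential theory}
\begin{lem}\label{growth}
If $\phi\in\LL_P$ and $\phi\le M$ on $\{x=0\}$, then $\phi\le H_P+M$ on $G$.
\end{lem}
\begin{proof}
The function $g(x)=\max_\theta\phi(x+i\theta)$ is psh and independent of $\theta$, hence convex. For $t\ge1$ this gives $g(x)\le(1-\frac1t)M+\frac1t(tH_P(x)+C)$. Let $t\to\infty$.
\end{proof}

For a regular pair, $V=V_{P,K,q}$ is psh, being a continuous supremum of psh functions, and $V\le q$ on $K$. The lemma gives $V\le H_P+\max_{x=0}V$. Also $H_P-C$ is a competitor for large $C$. Thus $V\in\LL_{P,+}$.

If $T$ is a closed positive current and $\phi$ is a locally bounded psh function, then $dd^c\phi\wedge T:=dd^c(\phi T)$ is closed and positive. The products defined by iteration are symmetric and multilinear \cite[Ch.~III, \S3]{D}. We need only the easiest case of their continuity.

\begin{lem}\label{cont}
Let $T_N\to T$ weakly be closed positive currents. Let $\phi_N\to\phi$ locally uniformly be psh functions, with $\phi$ continuous. Then $dd^c\phi_N\wedge T_N\to dd^c\phi\wedge T$.
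\end{lem}
\begin{proof}
The $T_N$ have locally uniformly bounded mass, so $(\phi_N-\phi)T_N\to0$ and $\phi T_N\to\phi T$. Apply $dd^c$.
\end{proof}

For smooth $\phi$ we have
\begin{equation}\label{rho}
(dd^c\phi)^m=m!\,\rho_\phi\,d\lambda,\qquad\rho_\phi:=\Big(\frac2\pi\Big)^m\det\Big(\frac{\partial^2\phi}{\partial\zeta_j\partial\bar\zeta_k}\Big).
\end{equation}

\begin{lem}\label{mass}
If $\phi_i\in\LL_{P_i,+}$, then $\int_Gdd^c\phi_1\wedge\dots\wedge dd^c\phi_m=\MV(P_1,\dots,P_m)$. In particular, $\int_G\rho_\phi\,d\lambda=\Vol(P)$ for smooth $\phi\in\LL_{P,+}$.
\end{lem}
\begin{proof}
For an integer $R\ge1$, the function $\phi_i^R(\zeta):=\phi_i(R\zeta)/R$ differs from $H_{P_i}$ by $O(1/R)$. Let $\chi(x)$ be a continuous, compactly supported, non-increasing function of $|x|$ with $\chi(0)=1$. Since $\zeta\mapsto R\zeta$ is a covering of $G$ of degree $R^m$,
$$\int_G\chi(x/R)\bigwedge_idd^c\phi_i=\int_G\chi(x)\bigwedge_idd^c\phi_i^R.$$
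As $R\to\infty$, the left side increases to the total mass. The right side tends to $\int\chi\bigwedge_idd^cH_{P_i}$ by Lemma \ref{cont}. So the mass is finite and depends only on the polytopes.

When all $P_i$ equal $P$, we may compute it with $\psi_P$. The result is $m!\int_{\R^m}\det D^2\psi_P\,dx=m!\Vol(P)$. For the general case, apply this to $\sum n_i\phi_i$ and compare the coefficients of $n_1\cdots n_m$.
\end{proof}

\subsection{A theorem of Siciak--Zaharyuta type}
\begin{thm}\label{peak}
Let $P$ be a polytope, $\phi\in\LL_{P,+}$ continuous, $X\subset G$ compact and $\epsilon>0$. For all large $N$, and then for every $w\in X$, there is $f\in\Poly(NP)$ with
$$|f|\le e^{N(\phi+\epsilon)}\ \text{ on }X,\qquad|f(w)|\ge e^{N(\phi(w)-\epsilon)}.$$
\end{thm}

\begin{proof}
Let $\eta_\delta$ be a standard mollifier on the group $G$. The function $(1-\delta)\,\phi*\eta_\delta+\delta\psi_P$ is smooth and strictly psh. It lies in $\LL_{P,+}$ because $H_P$ is Lipschitz, and it tends to $\phi$ uniformly on $X$ as $\delta\to0$. So we may assume that $\phi$ is smooth and strictly psh. Write $\rho=\rho_\phi>0$ and $\|f\|_N^2=\int_G|f|^2e^{-2N\phi}d\lambda$.

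\smallskip
\emph{Step 1: an upper bound.} For holomorphic $f$ with $\|f\|_N=1$ we claim that
\begin{equation}\label{morse}
|f(w)|^2e^{-2N\phi(w)}\le(\rho(w)+o(1))N^m,
\end{equation}
uniformly in $f$ and locally uniformly in $w$. By Taylor's formula,
$$\phi(w+\xi)=\operatorname{Re}g(\xi)+L(\xi)+O(|\xi|^3),$$
where $g$ is a holomorphic polynomial with $g(0)=\phi(w)$ and $L$ is the Levi form at $w$. The ball $\{|\xi|<N^{-2/5}\}$ and the form $L$ are invariant under $\xi\mapsto e^{it}\xi$. Applying the sub-mean value inequality to $|f(w+\xi)e^{-Ng(\xi)}|^2$ on these circles, we get
$$|f(w)|^2e^{-2N\phi(w)}\int_{|\xi|<N^{-2/5}}e^{-2NL}d\lambda\le\int_{|\xi|<N^{-2/5}}|f(w+\xi)|^2e^{-2N(\operatorname{Re}g+L)}d\lambda.$$
The right side is at most $1+o(1)$, since $N|\xi|^3\le N^{-1/5}$. By \eqref{rho}, the Gaussian integral on the left is $(1+o(1))/(N^m\rho(w))$. This proves \eqref{morse}.

\smallskip
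\emph{Step 2: counting.} Let $D\subset G$ be an open ball. We claim that for all large $N$ there are $f\in\Poly(NP)$ and $w'\in D$ with
\begin{equation}\label{big}
\|f\|_N=1,\qquad|f(w')|\ge e^{N\phi(w')}.
\end{equation}
Since $\rho>0$ and $\int_G\rho\,d\lambda=\Vol(P)$, we can choose a polytope $Q\subset P^\circ$ with
$$\Vol(Q)>\int_{G\setminus D}\rho\,d\lambda.$$
Then $\phi\ge H_Q+c|x|-C$ for some $c,C>0$, so $\|\cdot\|_N$ is finite on $\Poly(NQ)$. Define
$$B_N:=\max\{|f|^2e^{-2N\phi}:\ f\in\Poly(NQ),\ \|f\|_N=1\}.$$
By Cauchy--Schwarz, $B_N=\sum_j|e_j|^2e^{-2N\phi}$ for any orthonormal basis $(e_j)$ of this space. Hence \eqref{count} gives
$$\int_GB_N\,d\lambda=(\Vol(Q)+o(1))N^m.$$

For the polynomials $f$ in the definition of $B_N$, \eqref{morse} bounds $\frac1N\log|f|$ above on $\{x=0\}$, uniformly for large $N$. Lemma \ref{growth}, applied with $Q$, then gives $B_N\le e^{2N(C'-c|x|)}$ on $G$. So the integral of $B_N$ over $\{c|x|>C'+1\}$ tends to $0$. On the complementary compact set, \eqref{morse} gives $B_N\le(\rho+o(1))N^m$. Therefore
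$$\int_DB_N\,d\lambda\ge\Big(\Vol(Q)-\int_{G\setminus D}\rho\,d\lambda-o(1)\Big)N^m\longrightarrow\infty.$$
For large $N$ we thus have $B_N\ge1$ somewhere in $D$, which is \eqref{big}.

\smallskip
\emph{Step 3: translation.} Choose $r>0$ such that $|\phi(\zeta+s)-\phi(\zeta)|\le\epsilon/2$ for $\zeta\in X$ and $|s|\le r$. Cover $X$ by finitely many balls of diameter $r$, and take $N$ so large that Step 2 applies to all of them. Given $w\in X$, take $f$ and $w'$ as in \eqref{big} for a ball containing $w$, and put $s=w'-w$. The translate $\tilde f(\zeta):=f(\zeta+s)$ belongs to $\Poly(NP)$, and
$$|\tilde f(w)|=|f(w')|\ge e^{N(\phi(w)-\epsilon/2)}.$$
By \eqref{morse} on the closed $r$-neighbourhood of $X$, we have $|\tilde f|\le C''N^{m/2}e^{N(\phi+\epsilon/2)}$ on $X$, with $C''$ independent of $w$ and $N$. For large $N$ this is at most $e^{N(\phi+\epsilon)}$.
\end{proof}

\subsection{Bergman kernel asymptotics}
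We return to the norm in \eqref{BM} and put
$$S_N(z):=\sum_j|F_j(z)|^2=\max\{|f(z)|^2:\ f\in\Poly(NP),\ \|f\|=1\}.$$

\begin{prop}\label{berg}
If $(K,q)$ is regular and $\tau$ is Bernstein--Markov, then $\frac1{2N}\log S_N\to V:=V_{P,K,q}$ locally uniformly on $G$.
\end{prop}
\begin{proof}
If $\|f\|=1$, then $\frac1N\log(|f|/M_N)$ is a competitor for $V$. Hence $S_N\le M_N^2e^{2NV}$.

Conversely, apply Theorem \ref{peak} to $\phi=V$ and a compact set $X\supset K$. Since $V\le q$ on $K$, the resulting polynomial has $\|f\|^2\le\tau(K)e^{2N\epsilon}$. So $S_N(w)\ge e^{2N(V(w)-2\epsilon)}/\tau(K)$ for all $w\in X$ and large $N$.
\end{proof}

\section{Expected distribution of zeros}

Let $P$ be integral. With the unit vector $u_N(z):=(F_j(z))_j/\sqrt{S_N(z)}$ we have
\begin{equation}\label{split}
\log|f_N(z)|=\tfrac12\log S_N(z)+\log|\la a,u_N(z)\ra|.
\end{equation}
Define $U_N(z):=\frac1N\E\log|f_N(z)|$.

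\begin{lem}\label{pot}
Assume {\rm(A1)}. Then $U_N\to V$ locally uniformly. For each large $N$, we have $U_N\in\LL_{P,+}$, and $\E\big|\log|f_N(z)|\big|$ is locally bounded in $z$.
\end{lem}
\begin{proof}
By \eqref{split} and (A1), $\sup_G|U_N-\frac1{2N}\log S_N|\to0$. So the convergence follows from Proposition \ref{berg}.

Now fix a large $N$. Condition (A1) for the coordinate vectors shows that $\log^+\|a\|$ is integrable. Thus $\log|f_N|\le\frac12\log S_N+\log^+\|a\|$ has an integrable majorant, locally uniformly in $z$. It follows that $U_N$ is upper semicontinuous by Fatou's lemma, and psh by Fubini's theorem. The identity $|t|=2t^+-t$ gives the bound on $\E\big|\log|f_N|\big|$. Finally, changing to the monomial basis shows that $S_N$ is comparable to $e^{2NH_P}$ on $G$. Hence $U_N-H_P$ is bounded.
\end{proof}

\begin{prop}\label{prod}
Assume {\rm(A1)}, and let $U_N^i$ be the potential of $f_N^i$. For large $N$, the current $[Z_{f_N^1,\dots,f_N^k}]$ is almost surely defined, and
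\begin{equation}\label{exact}
N^{-k}\,\E[Z_{f_N^1,\dots,f_N^k}]=dd^cU_N^1\wedge\dots\wedge dd^cU_N^k.
\end{equation}
\end{prop}
\begin{proof}
We use induction on $k$. Let $T=[Z_{f_N^1,\dots,f_N^{k-1}}]$, with $T=1$ if $k=1$, and let $|T|$ be its trace measure. By the induction hypothesis, $\E|T|$ is locally finite. Since $f_N^k$ is independent of $T$, for each compact set $X$ we have
$$\E\int_X\big|\log|f_N^k|\big|\,d|T|\le\sup_X\E\big|\log|f_N^k|\big|\cdot\E|T|(X)<\infty.$$
In particular, $f_N^k$ almost surely vanishes identically on no component of $T$, so \eqref{PL} applies. The same bound justifies Fubini's theorem. For a test form $\Theta$,
$$\E\la[Z_{f_N^1,\dots,f_N^k}],\Theta\ra=\E\int\log|f_N^k|\;T\wedge dd^c\Theta=N\int U_N^k\;\E T\wedge dd^c\Theta.$$
This is \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pot}, $U_N^i\to V_i$ locally uniformly. Applying Lemma \ref{cont} $k$ times to \eqref{exact} gives the convergence of the currents. For $k=m$, Lemma \ref{mass} shows that the measures \eqref{exact} and their limit $\mu$ all have mass $\MV(P_1,\dots,P_m)$. So no mass escapes to infinity, and the last assertion is the portmanteau theorem.
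\end{proof}

\begin{example}\label{kac}
Take $m=1$, $P=[0,1]$, $K=S^1$, $q=0$ and $\tau$ normalized arc length. Let $f_N=\sum a_jz^j$ have independent standard complex Gaussian coefficients. Then $\mu=\tau$. The law of the zeros is invariant under $z\mapsto1/z$, and almost surely no zero lies on $S^1$. So the expected proportion of zeros in $U=\{\frac12<|z|<1\}$ tends to $\frac12$, although $\mu(U)=0$.
\end{example}

\section{Self-averaging}\label{ae}

\begin{proof}[Proof of Theorem \ref{sa}]
We use induction on $k$. Condition on the first $k-1$ sequences. We may assume that
$$T_N:=N^{1-k}[Z_{f_N^1,\dots,f_N^{k-1}}]\longrightarrow T:=dd^cV_1\wedge\dots\wedge dd^cV_{k-1},$$
with $T_N=T=1$ if $k=1$. For a compact set $X$, the masses $|T_N|(X)$ are then bounded.

Write \eqref{split} for $f_N^k$, and put $v_N(z):=\frac1N\log|\la a,u_N(z)\ra|$. By (A2) and the Borel--Cantelli lemma, $\limsup_N\sup_Gv_N\le0$ almost surely. By Tonelli's theorem and (A3$'$),
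$$\E\sum_N\int_X(-v_N-t)^+\,d|T_N|<\infty\qquad\text{for every }t>0.$$
Letting $t\to0$ along a sequence, we conclude that $\int_X|v_N|\,d|T_N|\to0$ almost surely. We exhaust $G$ by countably many such $X$. Then \eqref{PL} applies almost surely, and
$$N^{-k}[Z_{f_N^1,\dots,f_N^k}]=dd^c\big(\tfrac1{2N}\log S_N\big)\wedge T_N+dd^c(v_NT_N)\longrightarrow dd^cV_k\wedge T$$
by Proposition \ref{berg} and Lemma \ref{cont}.

For $k=1$ under (A2) and (A3), we follow \cite{B}. Put $\phi_N=\frac1N\log|f_N|$. By Borel--Cantelli and Proposition \ref{berg}, almost surely $\phi_N\le V+o(1)$ locally uniformly and $\phi_N\to V$ on a fixed countable dense set. By Hartogs' compactness lemma \cite[\S3.2]{H}, every subsequence has a further subsequence converging in $L^1_{loc}$ to a psh function $\phi$ with $\liminf\phi_N\le\phi\le V$. So $\phi=V$ on a dense set, and upper semicontinuity gives $\phi=V$ everywhere. Thus $\phi_N\to V$ in $L^1_{loc}$, and we apply $dd^c$.
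\end{proof}

Condition (A3$'$) follows from any bound of the form
$$\sigma_N\{\log|\la a,u\ra|<-R\}\le CN^Ce^{-\alpha R}\qquad(R>0),$$
with fixed $C,\alpha>0$. This is the estimate used in \cite{B} for moderate measures. It also holds for i.i.d.\ real or complex coefficients with bounded density. To see this, choose $j$ with $|u_j|\ge d_N^{-1/2}$ and condition on all coefficients but $a_j$.

\begin{example}\label{factor}
Take $P_1=P_2=[0,1]^2$, $K=(S^1)^2$, $q=0$, $\tau$ the Haar probability measure, and the monomial basis. For $N\ge4$, let $n=\lfloor\sqrt N\rfloor$ and let $A$ be a uniformly random set of $n$ roots of unity of order dividing $N^2$. Put $p_A=\prod_{\omega\in A}(z_1-\omega)$ and $f_N=p_Ag$, where $g$ is an independent standard complex Gaussian polynomial of bidegree $(N-n,N)$. Since $\|f_N\|\le2^n\|g\|$, condition (A2) holds.

If $A\cap A'=\emptyset$, Lagrange interpolation in $z_1$ writes any $F\in\Poly(NP_1)$ as $p_Ag+p_{A'}g'$ with $\|g\|,\|g'\|\le N^{O(n)}\|F\|$. Fix $t>0$ and a functional $\ell$ of norm one. For $N$ large, independently of $\ell$, it follows that the sets $A$ for which $g\mapsto\ell(p_Ag)$ has norm less than $e^{-Nt/2}$ intersect pairwise. By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, they form a proportion at most $n/N^2$ of all the sets. So the $N$th term of (A3) is at most $N^{-3/2}+e^{-Nt}$, and (A3) holds.

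However, two independent copies of $A$ meet with probability $(1+o(1))/N$. If all the $f_N^i$ are independent, the second Borel--Cantelli lemma shows that almost surely $Z_{f_N^1,f_N^2}$ contains a curve for infinitely many $N$.
\end{example}

We do not know whether (A3) suffices for $k\ge2$ once such degenerate systems are excluded. The argument in \cite[\S4]{B} splits a test form on $\mathbb P^m$ into two forms with $dd^c\Phi^\pm\ge0$. By Stokes' theorem such forms are $dd^c$-closed, so that argument does not reach general test forms.

\section{Unbounded case}

\begin{proof}[Proof of Theorem \ref{unb}]
Since $q-H_P$ is bounded below on $K$, the norms in \eqref{BM} are finite and $V\in\LL_{P,+}$ as before. The only other use of the compactness of $K$ was the lower bound in Proposition \ref{berg}. To recover it on a compact set $Y$, fix $p\in P^\circ$ and $0<\delta<1$, and put
$$\phi:=(1-\delta)V+\delta\la p,x\ra,\qquad P':=(1-\delta)P+\delta p\subset P^\circ.$$
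Then $\phi\in\LL_{P',+}$. Moreover $\phi\le V+C\delta$ on $G$ and $\phi\ge V-C\delta$ on $Y$, with $C$ independent of $\delta$. Let $M=\max_{x=0}\phi$, and choose a compact set $X\supset Y\cup\{x=0\}$ outside which $H_{P'}+M+1\le V$.

For large $N$ and $w\in Y$, Theorem \ref{peak} with $\epsilon=\delta$ gives $f\in\Poly(NP')\subset\Poly(NP)$ such that
$$|f(w)|\ge e^{N(V(w)-(C+1)\delta)},\qquad|f|\le e^{N(V+(C+1)\delta)}\ \text{ on }X.$$
Outside $X$, Lemma \ref{growth} gives $|f|\le e^{N(H_{P'}+M+1)}\le e^{NV}$. Hence $\|f\|^2\le\tau(K)e^{2N(C+1)\delta}$, and the lower bound follows on letting $\delta\to0$. The proofs in Sections 3 and 4 treat each index $i$ separately, so they apply unchanged.
\end{proof}

\end{document}
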